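# Braid relations for involutions in extended Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig constructed a module over the extended Hecke algebra whose basis is indexed by the involutions in an extended Weyl group. We prove its existence using only root systems. A braid relation needs to be tested on just one vector in each rank two orbit, and on that vector it is either immediate or follows from a three-term recurrence. The Lusztig–Vogan module is not assumed. The same argument treats Lusztig's versions of the module twisted by roots of unity, and determines exactly when they exist.

## Introduction and statement of results

**0.1.** We give a common proof of the existence theorems of [L], with the corrections described in 0.7. References to [L] are to its arXiv text.

Let $G$ be a connected reductive group over an algebraically closed field, with character lattice $X$, cocharacter lattice $Y$ and Weyl group $W$. Let $S$ be the set of simple reflections, $|w|$ the length of $w$, and $W_2=\{w\in W;\ w^2=1\}$. Fix a field $K$ of characteristic zero. We view the elements of $\bar X=(K/\mathbf Z)\otimes X$ as homomorphisms $\lambda:Y\to K/\mathbf Z$.

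We work with the system of coroots $R\subset Y$. For brevity *its elements are called roots*, and the simple ones are written $\alpha_s$. A root $\beta$ is *integral* for $\lambda$ if $\lambda(\beta)=0$. The reflection in $\beta$ then fixes $\lambda$.

For an integer $m\ge1$ let
$$\tilde X_m=\{(w,\lambda)\in W_2\times\bar X;\ w\lambda=-m\lambda\}.$$
Thus $\tilde X_1$ is the set of involutions in $W\ltimes\bar X$. The group $W$ acts on $\tilde X_m$ by $x(w,\lambda)=(xwx^{-1},x\lambda)$. For $(w,\lambda)\in\tilde X_m$ we have $\lambda(wy)=-m\lambda(y)$. Hence $(m^2-1)\lambda=0$, the element $w$ permutes the integral roots, and

(a) $(m+\epsilon)\lambda(\beta)=0$ whenever $w\beta=\epsilon\beta$ with $\epsilon=\pm1$.

**0.2.** Let $F\supset\mathbf C$ be a field and let $v\in F^*$ satisfy $v^4\ne1$. Put $c=v^2-v^{-2}$ and $\kappa=v+v^{-1}$. Let $M$ be the $F$-vector space with basis $\{\mathbf a_\xi;\ \xi\in\tilde X_m\}$, and let $M_\lambda$ be the span of the $\mathbf a_{w,\lambda}$ with $\lambda$ fixed. For a positive root $\beta$ integral for $\lambda$, with reflection $\sigma$, define $L_\beta:M_\lambda\to M_\lambda$ by
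$$L_\beta\mathbf a_{w,\lambda}=\begin{cases}
\mathbf a_{\sigma w\sigma,\lambda}&\text{if }w\beta>0,\ w\beta\ne\beta,\\
\mathbf a_{\sigma w\sigma,\lambda}+c\,\mathbf a_{w,\lambda}&\text{if }w\beta<0,\ w\beta\ne-\beta,\\
\mathbf a_{w,\lambda}+\kappa\,\mathbf a_{\sigma w,\lambda}&\text{if }w\beta=\beta,\\
(v-v^{-1})\mathbf a_{\sigma w,\lambda}+(c-1)\mathbf a_{w,\lambda}&\text{if }w\beta=-\beta.
\end{cases}$$
Suppose given scalars $\gamma_s(\xi)\in\mathbf C^*$, for $s\in S$ and $\xi=(w,\lambda)\in\tilde X_m$, equal to $1$ when $\lambda(\alpha_s)=0$. Define $T_s:M\to M$ by
$$T_s\mathbf a_\xi=L_{\alpha_s}\mathbf a_\xi\ \text{ if }\lambda(\alpha_s)=0,\qquad T_s\mathbf a_\xi=\gamma_s(\xi)\,\mathbf a_{s\xi}\ \text{ if }\lambda(\alpha_s)\ne0.$$

**Theorem 0.3.** *If all $\gamma_s(\xi)$ are $1$, the operators $T_s$ define an action of the braid group of $W$ on $M$.*

For $F=\mathbf C(v)$ this is [L, Theorem 0.9], since $sw=ws$ means $w\alpha_s=\pm\alpha_s$ and $|sw|>|w|$ means $w\alpha_s>0$. Together with $T_sM_\lambda=M_{s\lambda}$ and the quadratic relation 1.1(a), it makes $M$ a module over the extended Hecke algebra. The summand $M_0$ is the module of [LV].

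**0.4.** The twisted versions involve some signs, which are defined by folding. There is a simply laced root system $R'$, with a diagram automorphism $\iota$, having the following properties.

- The roots in an $\iota$-orbit are mutually orthogonal, and taking sums is a bijection from the set of orbits to $R$. We say that the members of an orbit lie *over* their sum.
- $W$ is the centralizer of $\iota$ in the Weyl group of $R'$, and $s\in S$ is the product of the reflections in the simple roots over $\alpha_s$.
- The orbits of size $2$ lie over the long roots in components of type $B,C,F$. Those of size $3$ lie over the long roots in components of type $G_2$. All other orbits have size $1$.

For an involution $w$ in the Weyl group of $R'$ let $R'_w=\{\alpha\in R';\ w\alpha=-\alpha\}$, with the induced positive system. By [R], $w$ is conjugate to the longest element of a parabolic subgroup which contains $-1$. So $R'_w$ spans the $(-1)$-eigenspace of $w$, and its components have type $A_1$, $D_{2l}$ ($l\geq2$), $E_7$ or $E_8$. Colour its Dynkin diagram so that *isolated nodes are black, branch nodes are white, and adjacent nodes have different colours*.

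Let $w\in W_2$, $\beta\in R$ and $w\beta=\epsilon\beta$. Then $\epsilon w$ permutes the roots over $\beta$. We call $\beta$ *crossed* for $w$ if this permutation is nontrivial. The permutation commutes with $\iota$ and has square $1$, so this happens only for orbits of size $2$.

If $w\alpha_s=-\alpha_s$, put $(w:s)=0$ when $\alpha_s$ is crossed. When it is not crossed, put $(w:s)=-1$ or $+1$ according as the roots over $\alpha_s$ are black or white in $R'_w$. If $w\alpha_s=\alpha_s$, put $(w:s)=-(sw:s)$. In both cases $(w:s)=0$ exactly when $\alpha_s$ is crossed for $w$.

For $\xi=(w,\lambda)\in\tilde X_m$ and $w\beta=\epsilon\beta$ put
$$\delta_\xi(\beta)=\exp\Big(2\pi\sqrt{-1}\,\frac{m+\epsilon}2\,\lambda(\beta)\Big)$$
if $m$ is odd and $\beta$ is crossed, and $\delta_\xi(\beta)=1$ otherwise. By 0.1(a), $\delta_\xi(\beta)=\pm1$.

**Theorem 0.5.** *Let $\chi$ be a homomorphism from $\{x\in K/\mathbf Z;\ (m^2-1)x=0\}$ to $\mathbf C^*$. For $\xi=(w,\lambda)$ with $\lambda(\alpha_s)\ne0$ let*
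$$\gamma_s(\xi)=\begin{cases}1&\text{if }w\alpha_s\ne\pm\alpha_s,\\ \delta_\xi(\alpha_s)&\text{if }w\alpha_s=\alpha_s,\\ -\delta_\xi(\alpha_s)\,\chi\big((w:s)\lambda(\alpha_s)\big)&\text{if }w\alpha_s=-\alpha_s.\end{cases}$$
*The operators $T_s$ define an action of the braid group if and only if one of the following holds:*

(i) *$m$ is even;*

(ii) *$m$ is odd and $\chi(1/2)=-1$;*

(iii) *no product of two simple reflections has order $4$.*

Now let $q>1$ be a power of a prime $p$, and let $(w,\lambda)\in\tilde X_q$. Call a root $\beta$ *odd* for $\lambda$ if $p\ne2$ and $\lambda(\beta)=e/(q^2-1)$ with $e$ odd. Put $[\lambda,s]=\sqrt{-1}$ if $\alpha_s$ is odd, and $[\lambda,s]=1$ otherwise. Rescaling the basis in Theorem 0.5 gives [L, Theorem 0.4] in the following form.

**Theorem 0.6.** *Let $z\in\mathbf Z$. On the $\mathbf C$-vector space with basis $\{a_\xi;\ \xi=(w,\lambda)\in\tilde X_q\}$ define $T_sa_\xi$ by the following table, in which $\delta=\delta_\xi(\alpha_s)$.*

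| | $\lambda(\alpha_s)=0$ | $\lambda(\alpha_s)\ne0$ |
|---|---|---|
| $sw\ne ws,\ w\alpha_s>0$ | $a_{sws,\lambda}$ | $[\lambda,s]\,a_{sws,s\lambda}$ |
| $sw\ne ws,\ w\alpha_s<0$ | $a_{sws,\lambda}+(q-q^{-1})a_{w,\lambda}$ | $[\lambda,s]^{-1}a_{sws,s\lambda}$ |
| $w\alpha_s=\alpha_s$ | $a_{w,\lambda}+(q+1)a_{sw,\lambda}$ | $\delta\,a_{w,s\lambda}$ |
| $w\alpha_s=-\alpha_s$ | $(1-q^{-1})a_{sw,\lambda}+(q-q^{-1}-1)a_{w,\lambda}$ | $-\delta\exp\big(2\pi\sqrt{-1}(w:s)z\lambda(\alpha_s)\big)a_{w,s\lambda}$ |

*If $p=2$ or $z$ is odd, these operators define an action of the braid group. If $p\ne2$ and $z$ is even, they do so if and only if 0.5(iii) holds.*

**0.7.** The hypothesis [L, 0.3(a)] on coroots is not needed. In [L, 0.4(h)] we read $\Delta=0$ for the printed $\Delta=1$. Our statements differ from the printed ones in three further ways, each forced by a counterexample.

(a) For $p\ne2$, [L, 0.4] assumes only $2z\notin(q^2-1)\mathbf Z$. This holds for all odd $z$ and for some even $z$. The proof in [L, 3.9] requires $z$ to be odd, and Theorem 0.6 settles the even values.

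(b) [L, Theorem 0.6] is the case $m=1$, $\chi=1$ of Theorem 0.5. It therefore holds in types $A,D,E,G$ and is false in types $B,C,F$; see 4.4. Any $\chi$ with $\chi(1/2)=-1$ gives a version valid in all types.

(c) On components of $R'_w$ with a branch node, the sign of $(w:s)$ printed in [L, 0.3] is opposite to ours. Ours is the sign used in the proof, namely in [L, 3.1(iii),(vii)]; see 3.4. With the printed sign the theorem fails in type $D_4$; see 5.2.

**0.8.** In [L] the twisted modules come from convolution on $G(F_{q^2})$. Their bases depend on the lifts of involutions constructed in [L2], partly by computer. The untwisted module is deduced from [LV] and the structure theory of the extended Hecke algebra. The theorem of [LV] is itself proved by counting points, or, in [L1], by going through seven dihedral cases with explicit left ideals. None of these results is used here. For related work see [A], which classifies the rank two graphs supporting the formulas of [LV], and [D], which treats monodromic modules geometrically.

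Several ideas are borrowed. Working from the bottom of a dihedral orbit is the method of [L1] and [RV]. Conjugating across nonintegral walls, as in 2.3, is the idea of [L, §§5–6]. The vectors $r_w$ of §3, their pattern of signs and the folding argument in 3.3 are from [L2], although we prove their key property differently. Chebyshev recurrences such as the one in 1.4 are familiar for dihedral Hecke algebras; see for example [B]. The simplification comes from combining this recurrence with Lemma 1.3.

Sections 1 and 2 contain the whole proof of Theorem 0.3. Sections 3–5 check that the twisting scalars fit into that proof.

**0.9.** *Notation.* $(\cdots BA)_j$ denotes the alternating product with $j$ factors whose rightmost factor is $A$.

## 1. Two generators

**1.1.** In §§1–2 we assume that $\gamma_s(\xi)=\gamma(s,\xi)$ for a *cocycle* $\gamma:W\times\tilde X_m\to\mathbf C^*$, meaning that $\gamma(xy,\xi)=\gamma(x,y\xi)\gamma(y,\xi)$. For Theorem 0.3 take $\gamma=1$.

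Let $e_s$ be the projection of $M$ onto the sum of the $M_\lambda$ with $\lambda(\alpha_s)=0$. We have

(a) $T_s^{-1}=T_s-c\,e_s$.

Indeed, if $\lambda(\alpha_s)\ne0$ then $T_s^2=1$ on $M_\lambda$ by the cocycle identity. If $\lambda(\alpha_s)=0$, then $T_s$ acts on $M_\lambda$ by $2\times2$ blocks with trace $c$ and determinant $-1$.

**1.2.** Fix $s\ne t$ in $S$. Let $n$ be the order of $st$, let $W_P=\langle s,t\rangle$, and let $P$ be the real plane spanned by $\alpha_s,\alpha_t$. Let $s_1,s_2,s_3,\dots$ be the sequence $t,s,t,\dots$, and put
$$y_j=s_j\cdots s_1,\qquad C_j=T_{s_j}\cdots T_{s_1},\qquad\beta_j=y_{j-1}^{-1}\alpha_{s_j}.$$
Then $\beta_1=\alpha_t,\beta_2,\dots,\beta_n=\alpha_s$ are the positive roots in $P$, in angular order. The positive roots made negative by $y_j$ are $\beta_1,\dots,\beta_j$. We must prove the vanishing of
$$D=(\cdots T_tT_s)_n-(\cdots T_sT_t)_n=C_{n-1}T_s-T_{s_n}C_{n-1}.$$

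For $r\in\{s,t\}$, join $\xi=(w,\lambda)$ to $r\xi$, and also to $(rw,\lambda)$ if $rw=wr$ and $\lambda(\alpha_r)=0$. The connected components of the resulting graph on $\tilde X_m$ are called *classes*.

**Lemma 1.3.** *If $D\mathbf a_\xi=0$ for one $\xi$ in a class, then $D\mathbf a_\xi=0$ for every $\xi$ in that class.*

Write $C=C_{n-1}$ and $s'=s_n$. Since $y_{n-1}\alpha_s=\alpha_{s'}$, we have $Ce_s=e_{s'}C$. So 1.1(a) gives $D=CT_s^{-1}-T_{s'}^{-1}C$, whence
$$T_{s'}DT_s=-D.$$
Thus $\ker D$ is stable under $T_s$, and by symmetry under $T_t$. If $\xi'$ is joined to $\xi$ by means of $r$, then 0.2 expresses $\mathbf a_{\xi'}$ as a linear combination of $\mathbf a_\xi$ and $T_r\mathbf a_\xi$. The lemma follows.

**Lemma 1.4.** *Let $A,B$ be operators with $A^{-1}=A-c$ and $B^{-1}=B-c$. For a vector $a$ put $u_j=(\cdots BA)_ja-(\cdots AB)_ja$. Let $l\ge1$.*

(a) *If $u_{l+1}=\pm u_l$, then $u_{2l+1}=0$.*

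(b) *If $u_l=0$ or $u_{l+1}=u_{l-1}$, then $u_{2l}=0$.*

We have $A+B-c=A^{-1}+B=A+B^{-1}$. Multiplying a nonempty alternating product on the left by this operator gives the product shortened by one factor plus the product lengthened by one factor. Hence
$$u_{j+1}+u_{j-1}=(A+B-c)u_j\quad(j\ge1),\qquad u_0=0.$$
Let $k=2l+1$ in (a) and $k=2l$ in (b). The sequences $(u_j)$ and $(\pm u_{k-j})$, $0\le j\le k$, satisfy the same recurrence. For a suitable sign they agree at $j=l$ and $j=l+1$. (If $u_l=0$, the recurrence gives $u_{l+1}=-u_{l-1}$.) So they agree at $j=k$, and $u_k=\pm u_0=0$.

## 2. Proof of Theorem 0.3

**2.1.** Fix a class. For $(w,\lambda)$ in it, let $\Phi$ be the set of integral roots in $P$, and let $k$ be the number of positive ones. Both $k$ and the truth of $wP=P$ depend only on the class. By Lemma 1.3 it is enough to find one $\xi$ in the class with $D\mathbf a_\xi=0$. We are free to interchange $s$ and $t$.

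Two conditions on $\gamma$, marked (I) and (II), will be used once each. Both are trivial for $\gamma=1$.

**2.2.** *Assume that $wP\ne P$ or $k\le1$.*

Let $h$ be the linear form on the span of $R$ equal to $0$ on $\alpha_s,\alpha_t$ and to $1$ on the other simple roots. It is $W_P$-invariant, and the roots on which it vanishes are those in $P$. Call a positive root $\beta\in P$ *free* for $(w,\lambda)$ if $\lambda(\beta)\ne0$ or $h(w\beta)>0$. We show:

(a) *The class contains $\xi=(w,\lambda)$ for which $\beta_1,\dots,\beta_{n-1}$ are free, and $\alpha_s$ is either free, or integral and fixed by $w$.*

Suppose $wP\ne P$. Then the form $h\circ w$ is nonzero on $P$. Replacing $\xi$ by $x\xi$ with $x\in W_P$ composes this form with $x^{-1}$, so we can make it dominant. We may thus assume $h(w\alpha_t)>0$ and $h(w\alpha_s)\ge0$. Then $\beta_1,\dots,\beta_{n-1}$ are free. If $h(w\alpha_s)=0$, then $w\alpha_s$ lies in $P$ and is killed by $h\circ w$, so $w\alpha_s=\pm\alpha_s$.

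Suppose $wP=P$ and $k\le1$. Using $W_P$ we can arrange that $\Phi\subset\{\pm\alpha_s\}$. If $\alpha_s$ is integral then $w\alpha_s=\pm\alpha_s$, because $w\Phi=\Phi$.

In either case, if $\alpha_s$ is integral and $w\alpha_s=-\alpha_s$, we replace $w$ by $sw$. This proves (a).

If $\beta_j$ is free for $\xi$, then $T_{s_j}\mathbf a_{y_{j-1}\xi}=\gamma(s_j,y_{j-1}\xi)\mathbf a_{y_j\xi}$. For nonintegral $\beta_j$ this is the definition. For integral $\beta_j$ the first formula in 0.2 applies, since $h(y_{j-1}w\beta_j)>0$. Therefore

(b) $C_j\mathbf a_\xi=\gamma(y_j,\xi)\mathbf a_{y_j\xi}$ whenever $\beta_1,\dots,\beta_j$ are free for $\xi$.

Take $\xi$ as in (a) and put $x=y_{n-1}$. Since $s$ permutes $\beta_1,\dots,\beta_{n-1}$, these roots are also free for $s\xi$. If $\alpha_s$ is free, both terms of $D\mathbf a_\xi$ equal $\gamma(y_n,\xi)\mathbf a_{y_n\xi}$, because $xs=y_n$.

Otherwise put $\xi'=(sw,\lambda)$, for which $\beta_1,\dots,\beta_{n-1}$ are again free. By (b),
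$$C_{n-1}T_s\mathbf a_\xi=\gamma(x,\xi)\mathbf a_{x\xi}+\kappa\,\gamma(x,\xi')\mathbf a_{x\xi'},\qquad T_{s_n}C_{n-1}\mathbf a_\xi=\gamma(x,\xi)(\mathbf a_{x\xi}+\kappa\,\mathbf a_{x\xi'}).$$
So $D\mathbf a_\xi=0$ provided that

**(I)** $\gamma(y_{n-1},(sw,\lambda))=\gamma(y_{n-1},(w,\lambda))$ *whenever $sw=ws$ and $\lambda(\alpha_s)=0$.*

**2.3.** *Assume now that $wP=P$ and $k\ge2$.*

Using $W_P$ we can assume that $\alpha_s$ is integral, and we keep this $\lambda$ fixed. The set $\Phi$ is stable under its own reflections, so its lines are equally spaced. Hence $d=n/k$ is an integer, and the simple roots of $\Phi$ are $\alpha_s$ and $\beta=\beta_d$. Let $\tau$ be the reflection in $\beta$.

Let $M'$ be the span of the vectors $\mathbf a_w=\mathbf a_{w,\lambda}$ with $wP=P$. On $M'$ consider the operators
$$A=L_{\alpha_s}=T_s,\qquad B=L_\beta,\qquad U=C_{2d-1},\qquad\Gamma:\mathbf a_w\mapsto\gamma(y_{d-1},(w,\lambda))\,\mathbf a_w.$$

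The roots $\beta_1,\dots,\beta_{d-1}$ are not integral. So $U=C_{d-1}^{-1}T_{s_d}C_{d-1}$ on $M'$ by 1.1(a), and $C_{d-1}$ is given by 2.2(b). The element $y_{d-1}$ takes $\beta$ to $\alpha_{s_d}$ and does not change the sign of the integral root $w\beta$. Comparing the formulas in 0.2, we get $U=\Gamma^{-1}B\Gamma$.

Counting factors shows that on $M'$
$$(\cdots UT_s)_k-(\cdots T_sU)_k=\begin{cases}D&\text{if $k$ is even},\\ C_{d-1}^{-1}D&\text{if $k$ is odd}.\end{cases}$$
For odd $k$ one uses $C_{d-1}U=C_d$. We assume:

**(II)** *There is an invertible diagonal operator $\Gamma'$ on $M'$ such that $\Gamma'$ commutes with $A$ and $\Gamma'\Gamma^{-1}$ commutes with $B$.*

Then $T_s=\Gamma'^{-1}A\Gamma'$ and $U=\Gamma'^{-1}B\Gamma'$. It remains to find $(b,\lambda)$ in the class such that $u_k=0$, in the notation of Lemma 1.4 with $a=\mathbf a_b$.

**2.4.** Choose $(b,\lambda)$ in the class so that $b$ makes as few positive roots of $\Phi$ negative as possible. If $b\beta<0$, then $\tau b$ (when $b\beta=-\beta$) or $\tau b\tau$ (otherwise) gives an element of the class with fewer such roots. The same applies to $\alpha_s$. So $b$ permutes $\{\alpha_s,\beta\}$, and $x\mapsto x^*=bxb$ permutes $\{s,\tau\}$.

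In this subsection lengths are taken in the dihedral group $\langle s,\tau\rangle$. Its longest element $x_0$ has length $k$. Let $x$ have length $i<k$ and satisfy $x^*=x^{-1}$. Let $\rho\in\{s,\tau\}$ be such that $\rho x$ is longer than $x$, and if $i=0$ assume $\rho^*\ne\rho$. We show:

(a) *The operator $A$ or $B$ attached to $\rho$ sends $\mathbf a_{xb}$ to $\mathbf a_{xb}+\kappa\,\mathbf a_{x_0b}$ if $i=k-1$. If $i<k-1$ it sends $\mathbf a_{xb}$ to $\mathbf a_{\rho x\rho^*b}$, and $\rho x\rho^*$ has length $i+2$.*

Indeed, $xb=bx^{-1}$ sends the simple root of $\rho$ to a positive root. Also $\rho x$ and $x\rho^*=((\rho x)^*)^{-1}$ are alternating words of length $i+1$ with different first letters. They are equal, that is, $\rho$ commutes with $xb$, exactly when $i+1=k$. This proves (a).

Write $k=2l$ or $k=2l+1$.

*Suppose $s^*=\tau$.* By (a), for $2j\le k$ we have $u_j=\mathbf a_{xb}-\mathbf a_{x'b}$, where $x,x'$ are the two alternating words of length $2j$. If $k=2l$, this gives $u_l=0$. If $k=2l+1$, the two terms $\kappa\,\mathbf a_{x_0b}$ produced at the next step cancel, so $u_{l+1}=u_l$.

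*Suppose $s^*=s$.* Then $A\mathbf a_b=\mathbf a_b+\kappa\,\mathbf a_{sb}$ and $B\mathbf a_b=\mathbf a_b+\kappa\,\mathbf a_{\tau b}$. Hence
$$u_{j+1}+u_j=\kappa f_j,\qquad\text{where } f_j=(\cdots AB)_j\mathbf a_{sb}-(\cdots BA)_j\mathbf a_{\tau b}.$$
By (a), for $2j+1\le k$ we have $f_j=\mathbf a_{xb}-\mathbf a_{x'b}$, where $x,x'$ are the two alternating words of length $2j+1$. If $k=2l+1$, then $f_l=0$, so $u_{l+1}=-u_l$. If $k=2l$, the same cancellation as before gives $f_l=f_{l-1}$, so $u_{l+1}=u_{l-1}$.

In each case Lemma 1.4 gives $u_k=0$. This proves Theorem 0.3, and more generally:

(b) *The braid relations hold for every cocycle which satisfies (I) and (II) for all ordered pairs $s,t$.*

## 3. The vectors $r_w$

**3.1.** Normalize the inner product so that $(\alpha,\alpha)=2$ for $\alpha\in R'$. For $\Psi=R'_w$ as in 0.4, let $r_w=r(\Psi)$ be the vector in the span of $\Psi$ whose inner product is $2$ with each black simple root and $-2$ with each white one.

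For $\beta\in\Psi$, let $s_\beta$ be the reflection in $\beta$ and let $\pi_\beta$ be the orthogonal projection onto $\beta^\perp$. Note that $\Psi\cap\beta^\perp=R'_{s_\beta w}$.

**Lemma 3.2.** *If $\beta$ is a simple root of $\Psi$, then $r(\Psi\cap\beta^\perp)=\pi_\beta\, r(\Psi)$.*

We may assume that $\Psi$ is irreducible and not of type $A_1$. Put $r=r(\Psi)$.

Let $\beta'$ be a node adjacent to $\beta$, and let $g=s_\beta s_{\beta'}$. Then $g\beta=\beta'$. The positive roots of $\Psi$ made negative by $g$ are $\beta'$ and $\beta+\beta'$, and neither is orthogonal to $\beta$. Hence $g\,r(\Psi\cap\beta^\perp)=r(\Psi\cap\beta'^\perp)$. Since $(r,\beta)+(r,\beta')=0$, we also have $gr=r-(r,\beta')\beta'$, and so $g\pi_\beta r=\pi_{\beta'}r$. Thus the lemma holds for $\beta$ if and only if it holds for $\beta'$, and it suffices to treat one node.

Take for $\beta$ an end node adjacent to the branch node $\eta$. Let $\alpha',\alpha''$ be the other neighbours of $\eta$, and put $\theta=\beta+2\eta+\alpha'+\alpha''$. In this $D_4$ the positive roots orthogonal to $\beta$ are $\alpha',\alpha'',\theta$. So $\theta$ is simple in $\Psi\cap\beta^\perp$. By counting, the other simple roots of $\Psi\cap\beta^\perp$ are those of $\Psi$ different from $\beta$ and $\eta$.

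The node $\theta$ is joined to the nodes which were at distance $2$ from $\eta$. These are white, and there are at most two of them. Colour $\theta$ black and keep the other colours. Then adjacent nodes have different colours, no black node is a branch node, and no white node is isolated. So this is the colouring of 0.4. Finally $(r,\theta)=2-4+2+2=2$. Hence $\pi_\beta r$ has the required inner products, and the lemma is proved.

**3.3.** For $w\in W_2$ and $s\in S$ we show:

(a) $r_{sws}=s\,r_w$ if $w\alpha_s\ne-\alpha_s$;

(b) $r_{sw}=r_w+(w:s)\alpha_s$ if $sw=ws$;

(c) $s\,r_w=r_w+2(w:s)\alpha_s$ if $w\alpha_s=-\alpha_s$.

In (a), no root over $\alpha_s$ lies in $R'_w$. So $s$ carries the positive system of $R'_w$ to that of $R'_{sws}$, which gives the claim.

In (b) we may assume $w\alpha_s=-\alpha_s$. If $\alpha_s$ is not crossed, apply Lemma 3.2 successively to the mutually orthogonal roots over $\alpha_s$. If it is crossed, let $\alpha',\alpha''$ be the roots over it, with reflections $s',s''$. Then $sw=s'ws'=s''ws''$ and $\alpha',\alpha''\notin R'_w$. As in (a) we get $r_{sw}=s'r_w=s''r_w$. So $r_{sw}-r_w\in\mathbf R\alpha'\cap\mathbf R\alpha''=0$.

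For (c), apply $s$ to (b) and note that $s$ fixes $r_{sw}$ by (a).

**3.4.** By 3.3 and induction on $|w|$, the vectors $r_w$ ($w\in W_2$) lie in $\mathbf ZR$. They satisfy the conditions which characterize the vectors of the same name in [L2, Theorem 0.2]. So 3.3(b) identifies our $(w:s)$ with the number used in [L, 3.1]. This remark is not needed below.

## 4. Proof of Theorem 0.5

**4.1.** We first show that the scalars of 0.5 come from a cocycle. For $x\in W$ and $w\in W_2$ put
$$E_x(w)=\tfrac12\,(x^{-1}r_{xwx^{-1}}-r_w).$$
Then $E_{xy}(w)=y^{-1}E_x(ywy^{-1})+E_y(w)$. By 3.3, $E_s(w)$ is $(w:s)\alpha_s$ if $w\alpha_s=-\alpha_s$, and is $0$ otherwise. Hence $E_x(w)\in\mathbf ZR$ for all $x$.

For $\xi=(w,\lambda)$ put $\sigma_\xi(\beta)=\epsilon\,\delta_\xi(\beta)$ if $\beta$ is nonintegral and $w\beta=\epsilon\beta$. For all other roots put $\sigma_\xi(\beta)=1$. These signs satisfy $\sigma_{x\xi}(x\beta)=\sigma_\xi(\beta)=\sigma_\xi(-\beta)$. It follows that
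$$\gamma(x,\xi)=\chi\big(\lambda(E_x(w))\big)\prod_{\beta>0,\ x\beta<0}\sigma_\xi(\beta)$$
is a cocycle, and $\gamma(s,\xi)=\gamma_s(\xi)$. By 2.4(b), the "if" part of the theorem reduces to (I) and (II).

**4.2.** We verify (I). Let $sw=ws$ and $\lambda(\alpha_s)=0$. Put $x=y_{n-1}$, $\xi=(w,\lambda)$ and $\xi'=(sw,\lambda)$.

Apply 3.3(b) to $w,s$ and to $xwx^{-1},s_n$. This shows that $E_x(sw)-E_x(w)$ lies in $\mathbf R\alpha_s\cap\mathbf ZR=\mathbf Z\alpha_s$, so it is killed by $\lambda$.

It remains to compare the products of signs. The reflection $s$ fixes $\xi$ and $\xi'$ and permutes $\beta_1,\dots,\beta_{n-1}$. A pair of roots interchanged by $s$ contributes $1$ to each product. This leaves at most one root $\beta$, orthogonal to $\alpha_s$. Since $sw\beta=w\beta$, we need only show that $\delta_\xi(\beta)=\delta_{\xi'}(\beta)$ when $w\beta=\epsilon\beta$. We may assume that $m$ is odd and that exactly two roots lie over $\beta$. Then $n$ is $2$ or $4$.

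If $n=2$, then $s$ fixes the roots over $\beta=\alpha_t$. So $\beta$ is crossed for both of $w,sw$ or for neither.

If $n=4$, then $\beta$ is long, so $\beta=\alpha_s+2\alpha_t$. One of $w,sw$ acts on $P$ as the scalar $\epsilon$. By 0.1(a), $\frac{m+\epsilon}2\lambda(\beta)=(m+\epsilon)\lambda(\alpha_t)=0$, so both signs are $1$. This proves (I).

**4.3.** We verify (II), assuming one of 0.5(i)–(iii). If $k=n$ then $\Gamma=1$. Otherwise $(n,k)$ is $(4,2)$, $(6,2)$ or $(6,3)$. In the first and last cases $\Phi$ consists of all roots in $P$ of one length. These must be the long roots, since the short ones generate the root lattice; so $\alpha_t$ is short. In all three cases no nonintegral root in $P$ is crossed.

*The case $(4,2)$.* Since $\alpha_s+2\alpha_t$ is integral, $\lambda(\alpha_t)=1/2$. Thus $m$ is odd and 0.5(ii) must hold. The entries of $\Gamma$ are $1$ or $-\chi(1/2)=1$, so $\Gamma=1$.

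*The case $(6,2)$.* Here $\Phi$ spans a sublattice of index $2$ in the root lattice of $P$, so $\lambda(\beta_1)=\lambda(\beta_2)=1/2$. The two lines of $\Phi$ carry roots of different lengths, so $w$ acts on $P$ as $\pm1$ or $\pm s$. The entry of $\Gamma$ at $w$ is the product of two factors, coming from $\beta_1$ and $\beta_2$. Both are $-\chi(1/2)$ if $w=-1$ on $P$, and both are $1$ otherwise. Again $\Gamma=1$.

*The case $(6,3)$.* Now $W_P$ is a direct factor of $W$. We fix the component of $w$ in the other factors and omit it from the notation. Let $w_0$ be the longest element of $W_P$. The entry $\Gamma(w)=\gamma_t(w,\lambda)$ is $1$ unless $w=t$ or $w=w_0$. The root $\alpha_t$ is an isolated node for $R'_t$ and is the branch node of $R'_{w_0}=D_4$. So $(t:t)=-1$ and $(w_0:t)=1$, which gives $\Gamma(t)\Gamma(w_0)=1$.

The pairs $\{t,sts\}$ and $\{sw_0,w_0\}$ index $2\times2$ blocks of $A$. The pairs $\{t,sw_0\}$ and $\{sts,w_0\}$ index $2\times2$ blocks of $B$. Let $\Gamma'$ have entry $\Gamma(t)$ at $t$ and $sts$, and $1$ elsewhere. Then $\Gamma'\Gamma^{-1}$ has entry $\Gamma(t)$ at $sts$ and $w_0$, and $1$ elsewhere. So (II) holds.

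**4.4.** Conversely, assume that $m$ is odd, $\chi(1/2)=1$, and $st$ has order $4$, with $\alpha_s$ long. Let $\lambda$ be the class of half the character in $X$ which is the root of $G$ with coroot $\alpha_s$. Then $2\lambda=0$, so $(1,\lambda)\in\tilde X_m$. Both $\lambda$ and $t\lambda$ take the values $0$ on $\alpha_s$ and $1/2$ on $\alpha_t$, and we omit them from the notation. We have
$$T_sT_tT_s\mathbf a_1=\mathbf a_1+\kappa\,\mathbf a_s+\kappa\,\mathbf a_{tst}+\kappa^2\mathbf a_{stst}.$$
The operator $T_t$ fixes $\mathbf a_1$, interchanges $\mathbf a_s$ and $\mathbf a_{tst}$, and sends $\mathbf a_{stst}$ to $-\mathbf a_{stst}$. Hence $D\mathbf a_1=-2\kappa^2\mathbf a_{stst}\ne0$. Theorem 0.5 is proved.

## 5. Proof of Theorem 0.6

**5.1.** Apply Theorem 0.5 with $m=q$, $F=\mathbf C$, $v=\sqrt q$ and $\chi(x)=\exp(2\pi\sqrt{-1}\,zx)$. For odd $q$ we have $\chi(1/2)=(-1)^z$. It therefore suffices to find a basis in which the operators are given by the table in 0.6.

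For $\xi=(w,\lambda)$ let $N(\xi)$ be the number of roots odd for $\lambda$ in $\mathrm{Inv}(w)=\{\beta>0;\ w\beta<0\}$. The set of odd roots is stable under $-1$ and under $w$. An integral root is not odd. By 0.1(a), neither is a root with $w\beta=\pm\beta$.

If $sw\ne ws$ and $w\alpha_s>0$, then $\mathrm{Inv}(sws)=s\,\mathrm{Inv}(w)\sqcup\{\alpha_s,sw\alpha_s\}$. So $N(s\xi)-N(\xi)$ is $2$ if $\alpha_s$ is odd, and $0$ otherwise.

If $sw=ws$, then $\mathrm{Inv}(w)-\{\alpha_s\}$ is stable under $s$ and equals $\mathrm{Inv}(sw)-\{\alpha_s\}$. So $N(s\xi)=N(\xi)$, and also $N(sw,\lambda)=N(\xi)$ when $\alpha_s$ is integral.

Let $\|w\|$ be the dimension of the $(-1)$-eigenspace of $w$ on $\mathbf R\otimes Y$. It is invariant under conjugation, and $\|sw\|=\|w\|+1$ if $w\alpha_s=\alpha_s$. Choose $\zeta$ with $\zeta^2=\sqrt{-1}$, and put
$$a_\xi=v^{-\|w\|}\zeta^{-N(\xi)}\,\mathbf a_\xi.$$
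The power of $\zeta$ produces the factors $[\lambda,s]^{\pm1}$. The power of $v$ turns $v+v^{-1}$ into $q+1$ and $v-v^{-1}$ into $1-q^{-1}$. This gives the table, and Theorem 0.6 is proved.

**5.2.** Here is the example announced in 0.7(c). Let $G$ be simply connected of type $D_4$, with $q=5$, $z=1$ and $w=-1$. Let $s,t$ be two end nodes, and let $\lambda$ be $1/4$ on $\alpha_s$ and $0$ on the other simple roots. The printed rule gives $(w:s)=1$ and $(tw:s)=-1$. With these values the coefficient of $a_{tw,s\lambda}$ is $-\frac45\sqrt{-1}$ in $T_tT_sa_{w,\lambda}$ and $\frac45\sqrt{-1}$ in $T_sT_ta_{w,\lambda}$, although $st=ts$.
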